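\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\G}{\ensuremath{\mathrm{G}_2}}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\pd}[2]{\frac{\partial #1}{\partial #2}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Parallel curves and the Laplacian coflow \\ of warped $\G$-structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Karigiannis, McKay and Tsui on the Laplacian coflow $\partial_t \psi = -\Delta_d \psi$ of coclosed $\G$-structures on $N^6 \times L^1$, where $N^6$ is Calabi--Yau or nearly K\"ahler. Such a structure is described by a plane curve. Restricting one closed $4$-form to the family of parallel curves gives a polynomial identity, and its first two coefficients determine $\Delta_d \psi$. From this we read off the evolution and soliton equations in both cases, the classification of solitons in the Calabi--Yau case, and the third order equation in the nearly K\"ahler case. In the Calabi--Yau case the coflow turns out to be the curve shortening flow, and the nontrivial solitons are grim reapers.
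\end{abstract}

\tableofcontents

\section{Introduction}

The Laplacian flow of Bryant~\cite{Bryant} deforms the $3$-form $\ph$ of a closed $\G$-structure. Its counterpart for coclosed structures, the \emph{Laplacian coflow} $\partial_t \psi = -\Delta_d \psi$ of the $4$-form $\psi = *\ph$, was introduced by Karigiannis--McKay--Tsui~\cite{KMT}. They studied it on warped products of a $1$-manifold with a Calabi--Yau or nearly K\"ahler $6$-manifold. Their main results are the evolution equations in the two cases \cite[Theorems~5.1 and~6.1]{KMT}, the list of all solitons in the Calabi--Yau case \cite[Theorem~5.2]{KMT}, and the soliton equations in the nearly K\"ahler case \cite[Theorem~6.2]{KMT}, which they reduce to one equation of third order.

\begin{remark}
Much of the later literature follows Grigorian~\cite{Grigorian13} in reversing the sign of the coflow. We keep the sign of~\cite{KMT}. As in that paper, we consider solutions that are warped and coclosed at every time. No existence theorem for the flow is used or claimed.
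\end{remark}

The proof in~\cite{KMT} computes torsion forms and then expands $d * d\ph$ separately in each case. In the nearly K\"ahler case this gives an overdetermined system. The evolution equations are extracted from it by differentiating the constraint, inverting a linear system that contains third derivatives, and carrying out a long simplification. The closest later work is that of Grigorian~\cite[Sections~3--5]{Grigorian16} on the modified coflow of the same structures. He derives formulas for the exterior derivative and the $\G$-decomposition of an arbitrary invariant $3$-form, finds the full torsion tensor, and expresses the Laplacian in terms of it. We follow him in treating both cases with one parameter and in using a basis of forms that rotates with the phase. Our functions $\kappa$ and $\mu$ are, up to sign, the eigenvalues of his torsion tensor.

In this paper we prove all of the results of~\cite{KMT} listed above without any torsion calculus, and we obtain the Laplacian without expanding $d\ph$ or $d * d\ph$ term by term. The coclosed condition says that the structure is that of a hypersurface with a plane profile curve. Moving the curve a distance $\tau$ along its normal multiplies lengths by $1 + \tau\kappa$ in one direction and by $1 + \tau\mu$ in the other six. The resulting forms are therefore explicit polynomials in $\tau$, and they satisfy $d\ph(\tau) = \partial_\tau \psi(\tau)$. The constant and linear terms of this identity supply both of the exterior derivatives in $\Delta_d \psi = d * d\ph$.

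The geometry behind this argument is classical. Coclosed $\G$-structures on hypersurfaces go back to Fern\'andez--Gray~\cite{FG}, and the $\G$ cone over a nearly K\"ahler manifold is discussed by B\"ar~\cite{Bar}. The equation $d\ph(\tau) = \partial_\tau\psi(\tau)$ for parallel hypersurfaces of a $\mathrm{Spin}(7)$-manifold is due to Hitchin~\cite[Section~6]{Hitchin}. We verify directly the little that we need of these facts. What appears to be new is their use to compute $\Delta_d\psi$, together with the resulting link to curve shortening.

Section~\ref{su3sec} sets up the warped structures. Section~\ref{coflowsec} contains the main argument, Lemma~\ref{laplacianlemma}, and the equations that follow from it. Sections~\ref{CYsec} and~\ref{NKsec} deduce the theorems of~\cite{KMT} in the Calabi--Yau and nearly K\"ahler cases, respectively.

For the torsion of these warped structures, see also Cleyton--Ivanov~\cite{CI}. Other reductions of the coflow can be found in~\cite{MOV, PS}. A Gauss formula for the Laplacian along a hypersurface \emph{of} a $7$-manifold with $\G$-structure is given in~\cite{BHP}.

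{\em Note:} A prime denotes $\partial/\partial r$ and a dot denotes $\partial/\partial t$. We write $\Delta_d = dd^* + d^*d$ for the Hodge Laplacian and $\Delta = \operatorname{div} \nabla$ for the Laplacian on functions.

\section{$\mathrm{SU}(3)$-structures and warped $\G$-structures} \label{su3sec}

Let $N^6$ be a connected manifold with an $\mathrm{SU}(3)$-structure $(g_6, \omega, \Omega)$, normalized by $\frac16 \omega^3 = \frac14 \Re\Omega \wedge \Im\Omega$, such that
\begin{equation} \label{structureeq}
d\omega = -3\eps \Re\Omega, \qquad d\Omega = 2i\eps\, \omega^2, \qquad d(\omega^2) = 0.
\end{equation}
Here $\eps = 0$ in the Calabi--Yau case and $\eps = 1$ in the nearly K\"ahler case. Let $L^1$ be an interval or a circle, with coordinate $r$, and let $M^7 = N^6 \times L^1$.

\begin{definition}
Given smooth functions $G > 0$ and $F = he^{i\theta}$ on $L^1$, with $h > 0$, put $\alpha = 3\theta$. The associated \emph{warped $\G$-structure} has $3$-form $\ph = \ph_1 + \ph_2$ and dual $4$-form $\psi = \psi_1 + \psi_2$, where
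\begin{equation} \label{ansatzeq}
\begin{aligned}
\ph_1 &= h^3 \Re(e^{i\alpha}\Omega), & \qquad \ph_2 &= -Gh^2\, dr \wedge \omega, \\
\psi_1 &= -Gh^3\, dr \wedge \Im(e^{i\alpha}\Omega), & \qquad \psi_2 &= -\tfrac12 h^4 \omega^2.
\end{aligned}
\end{equation}
Its metric is $g_7 = G^2 dr^2 + h^2 g_6$, and it is oriented by $dr \wedge \omega^3$.
\end{definition}

The Hodge star exchanges the terms containing $dr$ with the terms not containing it, so $*\psi_j = \ph_j$ for $j = 1, 2$. Let $D = G^{-1}\partial/\partial r$ be the derivative with respect to arclength. For a function $f(r)$ we have
\begin{equation} \label{functioneq}
|\nabla f|^2 = (Df)^2, \qquad \Delta f = D^2 f + \frac{6}{h}\,(Dh)(Df).
\end{equation}
By~\eqref{structureeq}, $d\psi = 2h^3(\eps G\cos\alpha - h')\, dr \wedge \omega^2$. Hence the structure is coclosed if and only if
\begin{equation} \label{coclosedeq}
Dh = \eps \cos\alpha.
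\end{equation}

\section{The Laplacian coflow of warped $\G$-structures} \label{coflowsec}

From now on we assume~\eqref{coclosedeq}, so that $\Delta_d \psi = d * d\ph$. We put
\[
\kappa = D\alpha, \qquad \mu = \frac{\eps \sin\alpha}{h}, \qquad H = \kappa + 6\mu.
\]

\subsection{The Hodge Laplacian from parallel curves}

\begin{lemma} \label{laplacianlemma}
A coclosed warped $\G$-structure satisfies
\begin{align}
d\ph &= (\kappa + 3\mu)\,\psi_1 + 4\mu\,\psi_2, \label{dpheq} \\
\Delta_d\psi &= dH \wedge \ph + (\kappa^2 + 3\kappa\mu + 12\mu^2)\,\psi_1 + 4\mu(\kappa + 3\mu)\,\psi_2. \label{laplacianeq}
\end{align}
\end{lemma}

\begin{proof}
Let $z = x + iy$ be the coordinate on $\mathbb C$. Put $\rho = x$ if $\eps = 1$, and let $\rho$ be the constant $h$ if $\eps = 0$. The $4$-form
\[
\Phi = -\rho^3 \Im(dz \wedge \Omega) - \rho^2\, dx \wedge dy \wedge \omega - \tfrac12 \rho^4 \omega^2
\]
on $N^6 \times \mathbb C$ is closed. This is clear if $\eps = 0$, and if $\eps = 1$ then $\Phi = -d\big(\frac14 x^4 \Im\Omega + \frac13 x^3\, dy \wedge \omega\big)$.

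The lemma is local on $L^1$, so we may choose a plane curve $\gamma(r)$ with $\gamma' = Ge^{i\alpha}$. By~\eqref{coclosedeq} we can translate it so that $\rho(\gamma) = h$. Pull $\Phi$ back to $M^7 \times \mathbb R$ using the parallel curves $z = \gamma(r) - i\tau e^{i\alpha(r)}$. Under this substitution,
\[
dz = e^{i\alpha}\big((1 + \tau\kappa)\,G\,dr - i\,d\tau\big), \qquad dx \wedge dy = (1 + \tau\kappa)\,G\, d\tau \wedge dr, \qquad \rho = (1 + \tau\mu)\,h.
\]
Thus $\Phi$ becomes $\psi(\tau) + d\tau \wedge \ph(\tau)$, where
\begin{align*}
\ph(\tau) &= (1 + \tau\mu)^3\, \ph_1 + (1 + \tau\kappa)(1 + \tau\mu)^2\, \ph_2, \\
\psi(\tau) &= (1 + \tau\kappa)(1 + \tau\mu)^3\, \psi_1 + (1 + \tau\mu)^4\, \psi_2.
\end{align*}
Since $\Phi$ is closed, $d\ph(\tau) = \partial_\tau \psi(\tau)$ on $M^7$. The constant term of this polynomial identity is~\eqref{dpheq}. Its linear term is
\[
d\chi = 6\mu(\kappa + \mu)\,\psi_1 + 12\mu^2\,\psi_2, \qquad \text{where} \quad \chi = 3\mu\,\ph_1 + (\kappa + 2\mu)\,\ph_2.
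\]
Now~\eqref{dpheq} gives $*d\ph = (\kappa + 3\mu)\ph_1 + 4\mu\ph_2 = H\ph - \chi$. Therefore $\Delta_d\psi = dH \wedge \ph + H\,d\ph - d\chi$, which is~\eqref{laplacianeq}.
\end{proof}

\begin{remark}
Where $\rho > 0$, the form $\Phi$ is the Cayley form of a torsion-free $\mathrm{Spin}(7)$-structure with metric $|dz|^2 + \rho^2 g_6$. The hypersurface $N^6 \times \gamma$ has principal curvatures $\kappa, \mu, \dots, \mu$ and mean curvature $H$. The last line of the proof says that
\[
\Delta_d \psi = d(H\ph) - \partial_\tau^2 \psi(\tau)\big|_{\tau = 0}.
\]
We will not need this interpretation.
\end{remark}

\subsection{The evolution and soliton equations}

A \emph{soliton} is a coclosed warped $\G$-structure satisfying
\begin{equation} \label{solitoneq}
-\Delta_d\psi = \Lie_X\psi + \lambda\psi
\end{equation}
for a constant $\lambda$ and a vector field $X = w(r)\,\partial/\partial r$. When discussing solitons we take $r$ to be arclength, so that $G = 1$. The function $w$ is written $k'$ in~\cite{KMT}.

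\begin{proposition} \label{mainprop}
A family of coclosed warped $\G$-structures satisfies $\dot\psi = -\Delta_d\psi$ if and only if
\begin{equation} \label{floweqs}
\frac{\dot G}{G} = -\kappa^2 - 3\mu^2, \qquad \frac{\dot h}{h} = -\mu(\kappa + 3\mu), \qquad \dot\alpha = DH.
\end{equation}
A coclosed warped $\G$-structure with $G = 1$ satisfies~\eqref{solitoneq} if and only if
\begin{equation} \label{solitoneqs}
w' + \frac{\lambda}{4} = -\kappa^2 - 3\mu^2, \qquad \frac{wh'}{h} + \frac{\lambda}{4} = -\mu(\kappa + 3\mu), \qquad w\kappa = H'.
\end{equation}
\end{proposition}

\begin{proof}
By~\eqref{ansatzeq}, any variation of $(G, h, \alpha)$ changes $\psi$ at the rate
\begin{equation} \label{variationeq}
\dot\psi = -\dot\alpha\, G\,dr \wedge \ph + \Big(\frac{\dot G}{G} + 3\frac{\dot h}{h}\Big)\psi_1 + 4\frac{\dot h}{h}\,\psi_2.
\end{equation}
The forms $dr \wedge \ph$, $\psi_1$, $\psi_2$ are pointwise independent, so comparison with~\eqref{laplacianeq} gives~\eqref{floweqs}. Since $\psi$ is homogeneous of degree four in $(G, h)$, the form $\Lie_X\psi + \lambda\psi$ is the variation~\eqref{variationeq} with $\dot G = w' + \frac{\lambda}{4}$, $\dot h = wh' + \frac{\lambda}{4}h$ and $\dot\alpha = w\alpha'$. The same comparison then gives~\eqref{solitoneqs}.
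\end{proof}

\section{The case when $N^6$ is Calabi--Yau} \label{CYsec}

Here $\eps = 0$. Thus $\mu = 0$, $H = \kappa$, and $h$ is independent of $r$.

\subsection{Evolution}

\begin{theorem}[{\cite[Theorem~5.1]{KMT}}] \label{CYflowthm}
Let $N^6$ be Calabi--Yau. A family of coclosed warped $\G$-structures solves the Laplacian coflow if and only if $h$ is constant, so that $h = 1$ after rescaling $N^6$, and
\[
\pd{\theta}{t} = \Delta\theta, \qquad \pd{G}{t} = -9G|\nabla\theta|^2.
\]
\end{theorem}

\begin{proof}
Equations~\eqref{floweqs} read $\dot G = -(D\alpha)^2 G$, $\dot h = 0$ and $\dot\alpha = D^2\alpha$. Now use~\eqref{functioneq} and $\alpha = 3\theta$.
\end{proof}

\subsection{Solitons}

\begin{theorem}[{\cite[Theorem~5.2]{KMT}}] \label{CYsolitonthm}
Let $N^6$ be Calabi--Yau. If $L^1$ is an interval then, up to rescaling $N^6$ and multiplying $\Omega$ by a constant phase, the solitons are exactly
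\[
\lambda = 0, \qquad h = 1, \qquad \theta = \frac23 \arctan(ce^{br}), \qquad X = b\,\frac{1 - c^2e^{2br}}{1 + c^2e^{2br}}\,\pd{}{r},
\]
with $b, c \in \mathbb R$. These are defined on all of $N^6 \times \mathbb R$, and they are torsion-free only when $bc = 0$. If $L^1$ is a circle, the solitons are the torsion-free ones, with $\lambda = 0$ and with $\theta$ and $w$ constant.
\end{theorem}

\begin{proof}
Equations~\eqref{solitoneqs} read $\lambda = 0$, $w' = -\kappa^2$ and $\kappa' = w\kappa$. On a circle, integrating $w' = -\kappa^2$ shows that $\kappa = 0$ and $w$ is constant. On an interval, the last two equations say that $(w + i\kappa)' = i\alpha'(w + i\kappa)$. This is equivalent to
\begin{equation} \label{translatoreq}
w + i\kappa = be^{i\alpha} \qquad \text{for a constant } b \in \mathbb C.
\end{equation}
A constant phase rotation of $\Omega$ shifts $\alpha$ by a constant. If $\alpha$ is constant, we shift it to $0$ and obtain the case $c = 0$. Otherwise we shift it to make $b$ real, so that $\alpha' = b\sin\alpha$ and $w = b\cos\alpha$. By uniqueness for this ODE, $\alpha$ avoids $\pi\mathbb Z$, so we may assume that $|\alpha| < \pi$. Then $(\tan\frac{\alpha}{2})' = b\tan\frac{\alpha}{2}$, so $\tan\frac{\alpha}{2} = ce^{br}$, which gives the stated $\theta$ and $X$. Conversely, these satisfy~\eqref{translatoreq}. Finally, $d\ph = \kappa\psi_1$ by~\eqref{dpheq}, so a soliton is torsion-free exactly when $\kappa = 0$.
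\end{proof}

\begin{remark}
By~\eqref{floweqs}, the curve $\gamma$ satisfies
\[
\partial_t\gamma' = (iD\kappa - \kappa^2)\,Ge^{i\alpha} = (i\kappa e^{i\alpha})'.
\]
After a time-dependent translation, $\dot\gamma$ is therefore the curvature vector $i\kappa e^{i\alpha}$, and the coflow is the curve shortening flow. (If $L^1$ is a circle, $\gamma$ is defined on its universal cover.) For real $b$, equation~\eqref{translatoreq} says that $i\kappa e^{i\alpha} = w\gamma' - b$, so a soliton is a curve that moves by translation. When $bc \neq 0$ it is the grim reaper~\cite{Mullins}.
\end{remark}

\section{The case when $N^6$ is nearly K\"ahler} \label{NKsec}

Here $\eps = 1$. Thus $Dh = \cos\alpha$ and $h\mu = \sin\alpha$.

\subsection{Evolution}

\begin{theorem}[{\cite[Theorem~6.1]{KMT}}] \label{NKflowthm}
Let $N^6$ be nearly K\"ahler. A family of coclosed warped $\G$-structures solves the Laplacian coflow if and only if
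\[
\pd{h}{t} = \Delta h - \frac{3}{h}\big(1 + |\nabla h|^2\big), \qquad \pd{\theta}{t} = \Delta\theta - \frac{\sin 6\theta}{h^2}, \qquad \pd{G}{t} = -\Big(9|\nabla\theta|^2 + \frac{3\sin^2 3\theta}{h^2}\Big)G.
\]
\end{theorem}

\begin{proof}
The equation for $G$ is the first of~\eqref{floweqs}. The other two follow from~\eqref{floweqs} and~\eqref{functioneq}, because
\begin{align*}
-h\mu(\kappa + 3\mu) &= D^2h - \frac{3}{h}\big(1 - (Dh)^2\big) = \Delta h - \frac{3}{h}\big(1 + |\nabla h|^2\big), \\
DH &= D^2\alpha + \frac{6\cos\alpha}{h}\,D\alpha - \frac{6\sin\alpha\cos\alpha}{h^2} = \Delta\alpha - \frac{3\sin 2\alpha}{h^2}. \qedhere
\end{align*}
\end{proof}

\begin{remark}
Our statements correct two misprints in the arXiv version of~\cite{KMT}. The term $h^6 g_6$ in Theorems~5.1 and~6.1 there should be $h^2 g_6$, and $r^{2br}$ in Theorem~5.2 should be $e^{2br}$.
\end{remark}

\subsection{Solitons}

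The solitons are already characterized by $h' = \cos\alpha$ and~\eqref{solitoneqs}. To recover the system exactly as it is written in~\cite{KMT}, we take components in the fixed basis of forms on $N^6$.

\begin{theorem}[{\cite[Theorem~6.2]{KMT}}] \label{NKsolitonthm}
Let $N^6$ be nearly K\"ahler. A warped $\G$-structure with $G = 1$ is a coclosed solution of~\eqref{solitoneq} if and only if $h' = \cos 3\theta$ and
\begin{align}
0 &= (h^3\sin 3\theta)'' - 12h\sin 3\theta - \lambda h^3\sin 3\theta - (wh^3\sin 3\theta)', \label{Aeq} \\
0 &= (h^3\cos 3\theta)' - 3h^2 - \frac{\lambda}{4}h^4 - wh^3\cos 3\theta. \label{Ceq}
\end{align}
\end{theorem}

\begin{proof}
The condition $h' = \cos 3\theta$ is~\eqref{coclosedeq}. Assuming it, write
\[
\Sigma = \Delta_d\psi + \Lie_X\psi + \lambda\psi = A\, dr \wedge \Re\Omega + B\, dr \wedge \Im\Omega + 2C\omega^2.
\]
This form is closed, so $B = C'$. Hence $\Sigma = 0$ if and only if $A = C = 0$. The $\psi_2$ terms of~\eqref{laplacianeq} and~\eqref{variationeq} give
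\[
C = -h^4\mu(\kappa + 3\mu) - wh^3h' - \frac{\lambda}{4}h^4,
\]
which is the right side of~\eqref{Ceq}. By~\eqref{dpheq}, the coefficients of $\Re\Omega$ and $dr \wedge \omega$ in $*d\ph$ are $(h^3\sin\alpha)'$ and $-4h\sin\alpha$. Also $d(dr \wedge \omega) = 3\,dr \wedge \Re\Omega$, and the coefficient of $dr \wedge \Re\Omega$ in $\psi$ is $-h^3\sin\alpha$. So $A$ is the right side of~\eqref{Aeq}.
\end{proof}

The special solutions found in~\cite{KMT} can be checked at a glance in~\eqref{solitoneqs}, since $\kappa$ and $\mu$ are constant for each of them. Their curves $\gamma$ are horizontal lines, vertical lines and a semicircle:
\[
\begin{array}{lllll}
\text{cones:} & \cos\alpha = \pm 1, & h = b \pm r, & w = \mp\lambda h/4, & \lambda \text{ arbitrary}; \\[2pt]
\text{cylinders:} & \alpha = \pm\pi/2, & h = b, & w \text{ constant}, & \lambda = -12/b^2; \\[2pt]
\text{sine-cone:} & \alpha = r, & h = \sin r, & w = 0, & \lambda = -16.
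\end{array}
\]

It remains to derive the third order equation. Once multiplied out, \eqref{thirdordereq} below is the final equation of \cite[Section~6.2]{KMT}.

\begin{proposition}
On an interval where $p = h'$ does not vanish, every soliton satisfies
\begin{equation} \label{thirdordereq}
(1 - 2p^2)\,h^3(h'')^2 = (1 - p^2)\Big[h^3ph''' + 3h^2(1 + p^2)h'' + 6hp^2(1 - p^2) + \frac{\lambda}{4}h^4h''\Big].
\end{equation}
Conversely, every positive solution $h$ with $0 < |h'| < 1$ defines a soliton, with $\alpha = \pm\arccos h'$ and with $w$ given by the second equation of~\eqref{solitoneqs}.
\end{proposition}

\begin{proof}
Suppose that the last two equations of~\eqref{solitoneqs} hold. Then $\Sigma$ is a multiple of $\psi_1$, so $C = 0$ and hence $B = 0$. The coefficient of $dr \wedge \Im\Omega$ in $\psi_1$ is $-h^3p \neq 0$, so $\Sigma = 0$. Thus the first equation of~\eqref{solitoneqs} is redundant.

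The second equation determines $w$. With $u = \sin\alpha$, the third then becomes
\[
p\kappa' + u\kappa^2 + \frac{3(1 + p^2)\kappa}{h} - \frac{6p^2u}{h^2} + \frac{\lambda}{4}h\kappa = 0.
\]
Multiply by $h^3u^3$ and substitute $u^2 = 1 - p^2$, $u\kappa = -h''$ and $u^3\kappa' = -u^2h''' - p(h'')^2$. The result is~\eqref{thirdordereq}, and this step is reversible where $u \neq 0$.
\end{proof}

\end{document}
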